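# Symmetry breaking into one stable and one unstable soliton in two-dimensional complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry breaking of solitons is proved for the two-dimensional cubic nonlinear Schrödinger equation with partially parity-time-symmetric potentials $G^2(x)+iG'(x)+h(y)$. A conserved quantity forces the propagation constant of the bifurcating solutions to be real, so the bifurcation requires only the kind of conditions it requires in a real potential. These potentials are then shown to admit a pitchfork whenever $G$ has two well-separated, compactly supported humps, of any shape and height, on a positive background. The growth rate of the tunneling mode of the asymmetric solitons is found explicitly for narrow transverse channels. Under a condition on the linear waveguide, which we verify for an explicit class, one asymmetric soliton is linearly stable and its mirror image is unstable for all but finitely many channel widths. This answers a question of Yang for the pure Kerr model in which it was posed.

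## I. Introduction

Waveguides with gain and loss usually support only isolated solitons. Parity-time ($\mathcal{PT}$) symmetry [1] is an exception, because a soliton sharing this symmetry balances gain against loss automatically and can be continued into a family [2]. An asymmetric soliton has no such balance built in. The pitchfork bifurcation familiar from real double wells [3] is therefore not expected in a generic $\mathcal{PT}$-symmetric potential, where its perturbation series meets infinitely many solvability conditions [4].

Yang found numerically that the pitchfork does occur in one-dimensional (1D) potentials of Wadati form $G^2+iG'$ [5,6]. In Ref. [7] he extended this finding to the 2D potentials $G^2(x)+iG'(x)+h(y)$, which have partial parity-time ($\mathcal{PPT}$) symmetry. He also derived a conservation law for them, and he left two questions open. The first is why the bifurcation occurs. The second is whether one asymmetric soliton can be stable while its mirror image is unstable; in his two examples both were unstable.

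Later work has addressed parts of these questions. The conservation law has been used to obtain soliton families in non-symmetric potentials, by shooting in 1D [8] and by perturbation series in 1D and 2D [9,10]. Computations indicate that for 1D Kerr media the stability eigenvalues of asymmetric solitons come in quartets, which excludes opposite stability, and that the quartets break up in 2D [11]. Opposite stability has been found numerically in 1D with cubic-quintic or saturable nonlinearity [12]. A recent numerical and variational study of the 1D problem is Ref. [13]. We know of no proof of the 2D bifurcation, no proof of opposite stability in any of these models, and no example of it with Kerr nonlinearity.

In this article we answer both questions. Theorem 1 gives the mechanism of the bifurcation. Theorem 2 proves that it occurs in two-hump potentials with arbitrarily strong gain and loss. Theorem 3 proves opposite stability.

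Several ideas are borrowed. Solving with a complex propagation constant, and proving afterwards that it is real, is done for symmetric solutions in Ref. [14]. The two-mode reduction at large separation follows Ref. [3]. The quintic term induced by transverse confinement is known from Bose gases [15]. The bilinear form in Sec. III is modeled on Magri's second Hamiltonian structure of the cubic Schrödinger equation [16].

## II. Symmetry breaking of solitons

We consider
$$i\Psi_z+\nabla^2\Psi+V\Psi+\sigma|\Psi|^2\Psi=0,\qquad V=G^2(x)+iG'(x)+h(y),\tag{2.1}$$
where $\sigma=\pm1$. The functions $G$ and $h$ are real, smooth and bounded with all their derivatives, and $G$ is even. Taking $G=g+\alpha/2$ gives the potentials of Ref. [7] up to an additive constant. A soliton $\Psi=e^{i\mu z}\psi$, with $0\ne\psi\in H^2(\mathbb R^2)$ and $\mu$ real, solves
$$\mathcal H\psi+\sigma|\psi|^2\psi=\mu\psi,\qquad \mathcal H=\nabla^2+V.\tag{2.2}$$
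The mirror map $(\mathcal S\psi)(x,y)=\psi^*(-x,y)$ commutes with $\mathcal H$.

We use the real inner product $(u,v)=\mathrm{Re}\int u^*v$ and the anti-Hermitian operators
$$D=\partial_x+iG,\qquad \bar D=\partial_x-iG.$$
A bar on an operator conjugates its coefficients. The $x$-part of $\mathcal H$ is $\mathcal H_x=\bar DD$, so $D\mathcal H=\bar{\mathcal H}D$ (compare Ref. [17]). The conserved quantity of Ref. [7] is
$$Q(\psi)=(i\psi,D\psi).$$

The linearization of Eq. (2.2) is the real-linear operator
$$Nv=(\mathcal H-\mu+\sigma|\psi|^2)v+2\sigma\psi\,\mathrm{Re}(\psi^*v).$$
Its adjoint $N^\dagger$ is obtained by replacing $\mathcal H$ with $\bar{\mathcal H}$. Phase invariance, and the application of $D$ to Eq. (2.2), give
$$N(i\psi)=0,\qquad N^\dagger D\psi=0.\tag{2.3}$$

### The mechanism

**Lemma 1.** *If $\psi\in H^2$ solves (2.2) with a complex $\mu$, then $Q(\psi)\,\mathrm{Im}\,\mu=0$. If $\mu$ is real and $xG'$ is bounded, then $Q(\psi)=\iint (xG)'|\psi|^2$.*

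*Proof.* Pair Eq. (2.2) with $D\psi$. We have $(D\psi,\bar DD\psi)=0$. We also have $(D\psi,(\partial_y^2+h-\mathrm{Re}\,\mu)\psi)=0$, because $D$ is anti-Hermitian and commutes with this Hermitian operator. Finally $(D\psi,|\psi|^2\psi)=\frac14\iint\partial_x|\psi|^4=0$. Only $Q\,\mathrm{Im}\,\mu$ remains.

For real $\mu$, Eq. (2.2) gives $\nabla\cdot\mathrm{Im}(\psi^*\nabla\psi)=-G'|\psi|^2$. Multiplying by $x$ and integrating with a cutoff gives $\iint\mathrm{Im}(\psi^*\psi_x)=\iint xG'|\psi|^2$, which is the second claim. ∎

**Theorem 1.** *Let $\psi_\mu=\mathcal S\psi_\mu$ be a smooth branch of solitons. Suppose that at $\mu=\mu_c$:*

1. *$Q(\psi)\ne0$;*
2. *$N$ is Fredholm of index zero, with kernel spanned by $i\psi$ and a nonzero $v_c=-\mathcal Sv_c$ orthogonal to $i\psi$;*
3. *$(v^\dagger,\frac{dN}{d\mu}v_c)\ne0$, where $v^\dagger$ spans the line in $\ker N^\dagger$ orthogonal to $i\psi$.*

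*Then two branches of asymmetric solitons with real propagation constants bifurcate at $\mu_c$, and they are mirror images of each other.*

*Proof.* For real $\mu,\nu$ and $v\perp i\psi_{\mu_c}$, set
$$F(\mu;v,\nu)=\big(\mathcal H-\mu-i\nu+\sigma|\psi_\mu+v|^2\big)(\psi_\mu+v).$$
Then $F(\mu;0,0)=0$, and the derivative at $\mu_c$ is $(v,\nu)\mapsto Nv-i\nu\psi$. By (2.3) and condition 1, $i\psi$ is not in the range of $N$. The derivative therefore has kernel $\mathbb R(v_c,0)$ and range $\{v^\dagger\}^\perp$.

A one-dimensional kernel, a range of codimension one and the crossing condition 3 are the hypotheses of the Crandall–Rabinowitz theorem [18]. It says that the nearby nontrivial zeros form a single curve $v=sv_c+O(s^2)$, which we parametrize by $(v_c,v)=s\|v_c\|^2$. Since $Q\ne0$ for small $s$, Lemma 1 gives $\nu=0$ on this curve.

By uniqueness, $\mathcal S$ sends $s$ to $-s$. Both solutions are close to $\psi_{\mu_c}$ and orthogonal to $i\psi_{\mu_c}$, so for $s\neq0$ they are not phase multiples of each other. ∎

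Thus the single inequality $Q\neq0$ disposes of all the extra solvability conditions of Ref. [4]. In both examples of Ref. [7], $G\ge5$ and $|xG'|<1.2$, so Lemma 1 gives $Q>0$ for every soliton.

### Two-hump potentials

We now prove that the bifurcation occurs, with no assumption on the solitons. Take
$$G(x)=b+w(x-x_0)+w(-x-x_0),\qquad h(y)=\delta^{-2}h_0(y/\delta).\tag{2.4}$$
Here $b>0$, $0<\delta\le1$ and $x_0$ is large. The profiles $w,h_0\geq 0$ are arbitrary nonzero smooth functions supported in $(-\ell,\ell)$.

Let $e_0>0$ be the largest eigenvalue of $\partial_y^2+h_0$, with eigenfunction $\chi>0$ and $\int\chi^2=1$. Put $K=e_0-\partial_y^2-h_0\ge0$. We rescale $y$ by $\delta$ and subtract $e_0/\delta^2$ from $\mu$. From now on, therefore,
$$\mathcal H=\mathcal H_x-K/\varepsilon,\qquad\varepsilon=\delta^2 .$$

**Lemma 2.** *For the single hump $G=b+w(x)$, the operator $\bar DD$ has a largest real eigenvalue $\Lambda^2=b^2+k^2$, with $\Lambda,k>0$. Its eigenfunction can be normalized so that*
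$$D\phi=i\Lambda\phi^*,\qquad \int\phi^2=1,\qquad q:=\mathrm{Re}\,\phi^2>0,\qquad \mathrm{Im}\,\phi^2=\frac{(|\phi|^2)'}{2\Lambda}.\tag{2.5}$$

*Proof.* Let $\Lambda>b$. A solution of $D\phi=i\Lambda\phi^*$ satisfies $\bar DD\phi=\Lambda^2\phi$. Conversely, $f\mapsto(-iDf)^*/\Lambda$ is an antilinear involution of the eigenspace, so every eigenvalue $\Lambda^2$ arises in this way. With $\phi=|\phi|e^{i\vartheta/2}$, the equation reads
$$|\phi|'=\Lambda|\phi|\sin\vartheta,\qquad \vartheta'=2(\Lambda\cos\vartheta-b-w).$$

Put $\vartheta_0=\arccos(b/\Lambda)$. Decay at $-\infty$ means $\vartheta(-\ell)=\vartheta_0$, and then $w\ge0$ gives $\vartheta\le\vartheta_0$ everywhere. Decay at $+\infty$ means that $\vartheta(\ell)+\vartheta_0$ is a multiple of $2\pi$. This number is always less than $\pi$. It is negative at $\Lambda=b$. It is positive for $\Lambda>\max G$, since then $\vartheta$ cannot reach zero. Its largest zero therefore gives the largest real eigenvalue.

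If $\vartheta$ ever fell below $-\vartheta_0$, comparison with the equation for $w=0$ would keep it there. Hence $|\vartheta|\le\vartheta_0<\pi/2$, and $q>0$. The last relation in (2.5) is the equation for $|\phi|$. It shows that $\int\phi^2=\int q>0$, which we scale to one. ∎

Let $\Pi_y$ be the projection onto $\chi$, and let $\chi_1=K^{-1}(1-\Pi_y)\chi^3$. We shall need four constants:
$$m=\int\chi^4,\qquad \beta=\int\chi^3\chi_1,\qquad \gamma=m\int|\phi|^2\phi^2,\qquad I=\int|\phi|^2q\,\Theta,\tag{2.6}$$
where $\Theta(x)=\int_x^\infty q$. All four are real and positive. For $\gamma$ and $I$ this follows from (2.5). For $\beta$ it holds because $\chi^3$ is not a multiple of $\chi$.

The following linear facts are proved in the Appendix. Throughout, $o(1)$ refers to $x_0\to\infty$, and all bounds are uniform in large $x_0$ and in $\varepsilon\in(0,1]$.

**Lemma 3.** *There is $t_0>0$ such that the following hold for large $x_0$.*

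*(a) Within distance $2t_0$ of $\Lambda^2$, the spectrum of $\mathcal H_x$ consists of two simple real eigenvalues $E_0\pm\kappa$. Here $E_0\to\Lambda^2$, and $\kappa e^{2kx_0}$ has a positive limit. Their spectral subspace has a basis $u_1$, $u_2=\mathcal S_1u_1$, where $\mathcal S_1$ is one of $\pm\mathcal S$, with*
$$\int u_ju_l=\delta_{jl},\qquad \mathcal H_xu_{1,2}=E_0u_{1,2}+\sigma\kappa u_{2,1},\qquad \|u_1-\phi(\cdot-x_0)\|_{H^2}=o(1).$$

*(b) Let $\Pi v=\sum_ju_j\chi\iint u_j\chi v$. For $|\mu-\Lambda^2|\le t_0$, the operator $\mathcal R(\mu)=(\mu-\mathcal H)^{-1}(1-\Pi)$ is analytic in $\mu$ and uniformly bounded from $L^2$ to $H^2$. The same holds with the weight $\omega=e^{k_0(\langle x\rangle+\langle y\rangle)}$ in both norms, for some $k_0\in(0,k/2]$. Here $\langle x\rangle=\sqrt{1+x^2}$.*

*(c) For the same $\mu$, the operator $T_\varepsilon=[K+\varepsilon(\mu-\mathcal H_x)]^{-1}(1-\Pi_y)$ is uniformly bounded on $L^2$ and on $H^2$. Moreover $T_\varepsilon-T_0=O(\varepsilon)$ from $H^2$ to $L^2$.*

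**Theorem 2.** *Fix $b,w,h_0,\sigma$ and $s_0>0$. For all sufficiently large $x_0$ and all $\delta\in(0,1]$, Eq. (2.2) has two analytic curves of solitons of the form*
$$\psi=\sqrt{\kappa/\gamma}\,\big[r(e^su_1+e^{-s}u_2)\chi+o(1)\big],\qquad \mu=E_0+\sigma\kappa\big[(1+r^2)\cosh2s+o(1)\big]\in\mathbb R .\tag{2.7}$$

*On the base branch, $s=0$ and $\frac12\le r\le2$. These solitons are $\mathcal{PPT}$-symmetric up to a constant phase.*

*On the second curve, $|s|\le s_0$ and $r=r(s)=1+o(1)$. It meets the base branch at $r_c=r(0)$. Its solitons at $\pm s\ne0$ are asymmetric and are mirror images of each other. Their common power increases with $|s|$.*

Every remainder below is built from polynomials in the field, the operators of Lemma 3 (which are analytic in $\mu$), and solutions of uniformly nondegenerate implicit equations. Each bound therefore also holds for any fixed number of derivatives in the parameters $r,s,\theta,\nu$ of the proof. The solutions are real-analytic in these parameters and in $\varepsilon\in(0,1]$.

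*Proof.* Write $\mu=E_0+\sigma\kappa\nu$ with $\nu$ complex and bounded, and
$$\psi=\sqrt{\kappa/\gamma}\,\Phi,\qquad \Phi=(c_1u_1+c_2u_2)\chi+v,\qquad \Pi v=0,\qquad c_{1,2}=re^{\pm(s+i\theta)} .$$
The $(1-\Pi)$ part of (2.2) is $v=\sigma\kappa\gamma^{-1}\mathcal R(\mu)|\Phi|^2\Phi$. Since $H^2(\mathbb R^2)$ is an algebra, the contraction principle gives a unique small solution $v=O(\kappa)$.

The $\Pi$ part is $\nu=n_1=n_2$, where
$$n_1=\frac{c_2}{c_1}+\frac1{\gamma c_1}\iint u_1\chi|\Phi|^2\Phi=\frac{c_2}{c_1}+|c_1|^2+o(1),$$
and $n_2$ is obtained by exchanging the indices.

First solve $\nu=\frac12(n_1+n_2)$ and $\mathrm{Im}(n_1-n_2)=0$. Because $\mathrm{Im}(n_1-n_2)=-2\cosh2s\sin2\theta+o(1)$, the implicit function theorem gives locally unique solutions
$$\theta(r,s)=o(1),\qquad \nu(r,s)=(1+r^2)\cosh2s+o(1).$$
The map $\mathcal S_1$ sends $(s,\theta,\nu,n_1,n_2)$ to $(-s,\theta,\nu^*,n_2^*,n_1^*)$. So $\theta$ is even in $s$, and the remaining function
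$$\mathrm{Re}(n_1-n_2)=2(r^2-1)\sinh2s+o(1)$$
is odd in $s$. It vanishes at $s=0$, which gives the base branch. After division by $s$, the implicit function theorem gives one further curve $r=r(s)=1+o(1)$, even in $s$.

On both curves, (2.5) and Lemma 3(a) give
$$Q(\psi)=\Lambda\kappa\gamma^{-1}\big(|c_1|^2+|c_2|^2+o(1)\big)>0 .$$
By Lemma 1, $\mu$ is real.

A function fixed by $-\mathcal S$ becomes fixed by $\mathcal S$ when multiplied by $i$, so the base branch is symmetric up to a phase. On the second curve $|c_1|\ne|c_2|$ for $s\ne0$, so those solitons are asymmetric. Their power is an even function proportional to $\cosh 2s+o(1)$, with the error small in $C^2$. It therefore increases with $|s|$. ∎

In the original variables, the bifurcation occurs at the power $2\delta\kappa\gamma^{-1}\|\phi\|^2(1+o(1))$.

## III. Stability of the solitons

Small perturbations of a soliton obey $v_z=\mathcal Lv$ with $\mathcal L=iN$. The spectrum of $\mathcal L$ means that of its complexification, which is the usual $2\times2$ stability operator. As in Ref. [7], a soliton is called linearly stable if this spectrum has no point with positive real part.

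To control the whole spectrum we need a condition on one hump. Let $U=2bw+w^2+iw'$, and let $f_+$ solve $f''+Uf=-p^2f$ with $f_+=e^{ipx}$ for $x\ge\ell$. Define entire functions $W,Z$ by
$$-2ip\,f_+=W(p)e^{ipx}+Z(p)e^{-ipx},\qquad x\le-\ell.\tag{3.1}$$
The reflection coefficient is $R=Z/W$.

**Condition (S).** The only zero of $W$ in $\mathrm{Im}\,p\ge0$ is $ik$, and $|R(p)R(-p)|<1$ for real $|p|\ge b$. The operator $\partial_y^2+h_0$ has one eigenvalue and no zero-energy resonance.

This says that each guide is single-mode and that the cavity between the two guides does not lase. The Appendix shows that (S) holds whenever
$$\|U\|_{L^1}\le\min\Big(\frac b2,\frac1{8\ell}\Big),\qquad \|h_0\|_{L^1}\le\frac1{8\ell}.\tag{3.2}$$
So it holds for any $b$ and any shapes of $w$ and $h_0$, once their heights are small enough.

**Theorem 3.** *For large $x_0$, consider the solitons of Theorem 2. The spectrum of $\mathcal L$ in $|\lambda|\le t_0/2$ consists of a double zero and two more eigenvalues $\lambda_\pm$.*

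*(a) On the base branch, $\lambda_-=-\lambda_+$. This pair is imaginary for $r<r_c$, and real and nonzero for $r>r_c$.*

*(b) On the asymmetric branches, $\lambda_\pm$ are complex conjugates, with $\mathrm{Im}\,\lambda_\pm=\pm2\kappa\sinh(2s)\,[1+o(1)]$ and*
$$\mathrm{Re}\,\lambda_\pm=-\frac{12\,\sigma\beta I}{\Lambda\gamma^2}\,\delta^2\kappa^3\sinh(2s)\,\big[1+o(1)+O(\delta^2/\kappa)\big].\tag{3.3}$$

*(c) For each such $x_0$, and all but finitely many $\delta\in(0,1]$, $\mathrm{Re}\,\lambda_\pm$ is an odd analytic function of $s$ with a simple zero at $s=0$.*

*(d) Under (S), all the remaining spectrum is imaginary.*

*Consequently, under (S) and for the widths in (c), one asymmetric soliton is linearly stable and its mirror image has an oscillatory instability. This holds for all small $|s|>0$, and for all but finitely many $|s|\le s_0$.*

When $\delta^2/\kappa$ is small there are no exceptional values of $s$. The stable soliton is then the right-hand one ($s>0$) for $\sigma=1$, and the left-hand one for $\sigma=-1$.

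We prove (a)–(c) in four steps. Part (d) is proved in the Appendix.

### Step 1. The four small eigenvalues

It is convenient to work with $\mathcal A=iN^\dagger$. Since $\mathcal L^\dagger=-N^\dagger i$ is similar to $-\mathcal A$, the spectrum of $\mathcal A$ is the negative of that of $\mathcal L$.

The operator $\mathcal A$ is an $O(\kappa)$ perturbation of $i(\bar{\mathcal H}-\mu)$. By Lemma 3, the resolvent of the latter is uniformly bounded from $L^2$ to $H^2$ on the circle $|\lambda|=t_0/2$. The spectral subspace $X$ of $\mathcal A$ inside this circle therefore has real dimension four. Its elements are
$$\Xi=(d_1u_1^*+d_2u_2^*)\chi+O_{H^2}(\kappa|d|),\qquad d_j=\iint u_j^*\chi\,\Xi .$$

From now on $c_{1,2}=re^{\pm s}$, since $\theta=o(1)$. Using (2.6), the restriction of $\mathcal A$ to $X$ is
$$d\mapsto\sigma\kappa\big[-M_-\,\mathrm{Im}\,d+iM_+\,\mathrm{Re}\,d+o(|d|)\big],\tag{3.4}$$
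$$M_-=\begin{pmatrix}-c_2/c_1&1\\1&-c_1/c_2\end{pmatrix},\qquad M_+=M_-+2\,\mathrm{diag}(c_1^2,c_2^2).$$

Let $X'=\{\Xi\in X:(\psi,\Xi)=0\}$. This space is three-dimensional, because
$$(\psi,\Xi)=\sqrt{\kappa/\gamma}\,\big[c_1\mathrm{Re}\,d_1+c_2\mathrm{Re}\,d_2+o(|d|)\big].\tag{3.5}$$
By (2.3), $\mathcal AX\subset X'$ and $\mathcal AD\psi=0$. Also $0\neq D\psi\in X'$. Let $\tau$ and $\Delta$ be the trace and determinant of $\mathcal A$ on the plane $X'/\mathbb RD\psi$. The small eigenvalues of $\mathcal L$ are then the roots of
$$\lambda^2(\lambda^2+\tau\lambda+\Delta)=0 .$$
Since $M_-$ has rank one, (3.4) gives
$$\tau=o(\kappa),\qquad \Delta=\kappa^2\big[\mathrm{tr}(M_-M_+)+o(1)\big]=4\kappa^2\big[\cosh^22s-r^2+o(1)\big].\tag{3.6}$$

Mirror reflection of the soliton reverses the sign of the spectrum. Hence $\tau=0$ on the base branch. On the second curve, $\tau$ is odd and $\Delta$ is even in $s$.

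At the bifurcation point $d\mu/ds=0$, so $\mathcal L$ annihilates both $i\psi$ and $\partial_s\psi$. It also maps the tangent $\partial_r\psi$ of the base branch to a multiple of $i\psi$. These three vectors are independent by (2.7), so $\Delta=0$ exactly at that point.

Part (a) now follows, because $\Delta$ decreases strictly in $r$ by (3.6). On the second curve we obtain $\Delta=4\kappa^2\sinh^2(2s)[1+o(1)]$ and $\tau=o(\kappa s)$. So $\lambda_\pm$ are conjugate, with the stated imaginary parts and
$$\mathrm{Re}\,\lambda_\pm=-\tau/2 .$$
The trace $\tau$ is far smaller than the error in (3.4). We shall extract it from an identity.

### Step 2. Elimination of the transverse variable

Write $\psi=u(x)\chi+\psi^\perp$ with $\Pi_y\psi^\perp=0$, and put $\rho=|u|^2$. Equation (2.2) gives $\psi^\perp=\varepsilon\sigma T_\varepsilon|\psi|^2\psi$. By Lemma 3(c), $\psi^\perp=O_{H^2}(\varepsilon\kappa^{3/2})$, and then
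$$\psi^\perp=\varepsilon\sigma\rho u\chi_1+O_{L^2}(\varepsilon^2\kappa^{3/2}).\tag{3.7}$$
Projecting (2.2) onto $\chi$ yields
$$\big(\mathcal H_x-\mu+f(\rho)\big)u=O_{L^2}(\varepsilon^2\kappa^{5/2}),\qquad f(\rho)=\sigma m\rho+3\varepsilon\beta\rho^2.\tag{3.8}$$

Similarly, write $\Xi\in X$ as $\xi(x)\chi+\Xi^\perp$. Then
$$\Xi^\perp=\varepsilon\bar T_\varepsilon\big[\sigma|\psi|^2\Xi+2\sigma\psi\,\mathrm{Re}(\psi^*\Xi)+i\mathcal A\Xi\big].$$
Since $\mathcal A=O(\kappa)$ on $X$, this gives $\Xi^\perp=O_{H^2}(\varepsilon\kappa|d|)$. The same bound, applied to $\mathcal A\Xi\in X$, shows that the last term contributes only $O(\varepsilon^2\kappa^2|d|)$. Hence
$$\Xi^\perp=\varepsilon\sigma\big[\rho\xi+2u\,\mathrm{Re}(u^*\xi)\big]\chi_1+O_{L^2}(\varepsilon^2\kappa|d|).$$
The leading term is the linearization of that in (3.7). By the chain rule,
$$\int\chi\,\mathcal A\Xi\,dy=\mathcal A_1\xi+O_{L^2}(\varepsilon^2\kappa^2|d|),\tag{3.9}$$
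where
$$\mathcal A_1\xi=i\big[(\bar{\mathcal H}_x-\mu+f)\xi+2f'u\,a_\xi\big],\qquad a_\xi=\mathrm{Re}(u^*\xi),\qquad f'=df/d\rho .$$

### Step 3. An identity for the trace

Define
$$B(\xi,\zeta)=(\xi,\bar D\zeta),\qquad j_\xi=\mathrm{Im}(u^*\xi_x-u_x^*\xi),\qquad A_\xi(x)=\int_{-\infty}^xa_\xi .$$
The form $B$ is antisymmetric. We claim that for all $\xi,\zeta\in H^2(\mathbb R)$,
$$B(\mathcal A_1\xi,\zeta)-B(\mathcal A_1\zeta,\xi)=2\int f'\,(a_\xi j_\zeta-a_\zeta j_\xi).\tag{3.10}$$
To see this, take the three parts of $\mathcal A_1$ in turn.

- The part $i(\bar{\mathcal H}_x-\mu)$ contributes nothing, because $i\bar D(D\bar D-\mu)$ is Hermitian.
- The part $if$ contributes $\int f\,\partial_x\mathrm{Im}(\xi^*\zeta)=-\int f'\rho_x\,\mathrm{Im}(\xi^*\zeta)$.
- The last part contributes $2\int f'[a_\xi\mathrm{Im}(u^*\zeta_x)-a_\zeta\mathrm{Im}(u^*\xi_x)]$.

Their sum is (3.10), by the pointwise identity
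$$a_\xi\,\mathrm{Im}(u_x^*\zeta)-a_\zeta\,\mathrm{Im}(u_x^*\xi)=\tfrac12\rho_x\,\mathrm{Im}(\xi^*\zeta).$$

The conjugate of (3.8) gives the continuity equation $a_{\mathcal A_1\xi}=-\partial_xj_\xi$ up to an $L^1$ error. After integration,
$$j_\xi=-A_{\mathcal A_1\xi}+O_{L^\infty}(\varepsilon^2\kappa^{5/2}\|\xi\|).\tag{3.11}$$

Now work on the asymmetric curve. By (3.5) we can choose $\Xi_1\in X'$, smoothly in $s$, with coordinates $d=(ic_1,0)+o(1)$. Put $\Xi_2=\mathcal A\Xi_1=O(\kappa)$. The Cayley–Hamilton theorem on $X'/\mathbb RD\psi$ gives
$$\mathcal A\Xi_2=\tau\Xi_2-\Delta\Xi_1+\eta D\psi .$$
Here $\eta=O(\kappa^{3/2})$ is real, since $\|D\psi\|$ is of order $\sqrt\kappa$.

Let $\xi_1,\xi_2$ be the $\chi$-components of $\Xi_1,\Xi_2$, and abbreviate $a_n=a_{\xi_n}$, $A_n=A_{\xi_n}$, $j_n=j_{\xi_n}$. Since $\Xi_n\in X'$, we have $\int a_n=-(\psi^\perp,\Xi_n^\perp)$. Thus
$$\int a_1=O(\varepsilon^2\kappa^{5/2}),\qquad \int a_2=O(\varepsilon^2\kappa^{7/2}).\tag{3.12}$$
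From (3.8) and (3.12),
$$B(Du,\xi_1)=-(\xi_1,\mathcal H_xu)=\int fa_1+O(\varepsilon^2\kappa^{5/2}).$$
From (3.9), (3.11) and $A_{Du}=\rho/2$,
$$j_1=-A_2+O(\varepsilon^2\kappa^{5/2}),\qquad j_2=-\tau A_2+\Delta A_1-\tfrac12\eta\rho+O(\varepsilon^2\kappa^{7/2}).$$

Insert $(\xi,\zeta)=(\xi_2,\xi_1)$ in (3.10). By (3.9), its left side is $\tau B(\xi_2,\xi_1)+\eta B(Du,\xi_1)+O(\varepsilon^2\kappa^3)$. We arrive at
$$\tau\Big[B(\xi_2,\xi_1)-2\int f'a_1A_2\Big]=-\int f'\,\partial_x\big(A_2^2+\Delta A_1^2\big)+\eta\int(\rho f'-f)a_1+O(\varepsilon^2\kappa^3).\tag{3.13}$$

The cubic part $\sigma m\rho$ of $f$ drops out of the right side. It cancels in $\rho f'-f$, and in the first integral it gives a boundary term that is negligible by (3.12). The right side is therefore
$$3\varepsilon\beta\Big[-4\int\rho\,(A_2a_2+\Delta A_1a_1)+\eta\int\rho^2a_1\Big]+O(\varepsilon^2\kappa^3).\tag{3.14}$$
Only the leading-order modes are needed to evaluate this.

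### Step 4. Evaluation

We have $c_1c_2=1+o(1)$, and by (3.4) the coordinates of $\Xi_2$ are $\sigma\kappa[(c_2,-c_1)+o(1)]$. Using (2.5),
$$\begin{aligned}
\rho&=\kappa\gamma^{-1}\big[e^{2s}|\phi(x-x_0)|^2+e^{-2s}|\phi(-x-x_0)|^2+o(1)\big],\\
a_1&=\sqrt{\kappa/\gamma}\,\big[e^{2s}(2\Lambda)^{-1}\partial_x|\phi(x-x_0)|^2+o(1)\big],\\
a_2&=\sigma\kappa\sqrt{\kappa/\gamma}\,\big[q(x-x_0)-q(-x-x_0)+o(1)\big],\\
A_2&=-\sigma\kappa\sqrt{\kappa/\gamma}\,\big[\Theta(|x|-x_0)+o(1)\big].
\end{aligned}$$
The errors are in $L^1$ for $a_1,a_2$, and in $L^\infty$ for $\rho,A_2$.

The two terms of (3.14) that contain $a_1$ are, to leading order, integrals of $\partial_x|\phi|^6$. They contribute $o(\kappa^4)$ to the bracket. The remaining term is
$$-4\int\rho A_2a_2=8\kappa^4\gamma^{-2}\big[I\sinh2s+o(1)\big].$$
On the left of (3.13), the relation $\bar Du_1^*=-i\Lambda u_1+o(1)$ gives $B(\xi_2,\xi_1)=\sigma\kappa[\Lambda+o(1)]$. The other term in that bracket is $O(\kappa^2)$. Hence
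$$\tau=\frac{24\,\sigma\beta I}{\Lambda\gamma^2}\,\varepsilon\kappa^3\big[\sinh2s+o(1)+O(\varepsilon/\kappa)\big].$$
The error bounds hold in $C^1$ with respect to $s$, and $\tau$ is odd. The errors therefore carry a factor $s$, which proves (3.3).

Finally, fix a large $x_0$. The function $\varepsilon\mapsto\partial_s\tau|_{s=0}$ is analytic at every point of $(0,1]$. By (3.3) it has no zeros near $\varepsilon=0$. It therefore has only finitely many zeros in $(0,1]$, which proves (c). ∎

## IV. Summary and Discussion

We have proved that solitons of the 2D Kerr model break their symmetry in potentials of the form (2.1), and that the two resulting solitons can have opposite linear stability. The bifurcation is possible because a stationary profile with $Q\ne0$ can neither grow nor decay. The stability difference comes from the deformation of the transverse profile by the beam, which acts as a quintic nonlinearity. For a purely cubic 1D equation the right side of (3.13) vanishes, in agreement with the computations of Ref. [11].

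The sign in (3.3) agrees with two published computations, although neither potential satisfies our hypotheses. In Example 2 of Ref. [7], the pair born at the origin is damped for the right-hand soliton. In Ref. [12], where the quintic coefficient is negative, that soliton is the unstable one. The right-hand soliton of Ref. [7] is nevertheless unstable through a second internal mode, and Condition (S) excludes such modes.

Theorems 2 and 3 require well-separated humps, and the stability proved here is spectral. We have not determined whether the exceptional widths in Theorem 3(c) actually occur, or whether the linearly stable soliton is nonlinearly stable.

## Appendix: Linear estimates for the two-hump waveguide

### Green's function

Let $E=b^2-p^2$ with $\mathrm{Im}\,p\ge0$. Let $F_\pm$ solve $\mathcal H_xF=EF$, with $F_\pm=e^{\pm ipx}$ near $\pm\infty$. The function $M=e^{-ipx}F_+$ satisfies
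$$M(x)=1-\int_x^\infty\frac{e^{2ip(t-x)}-1}{2ip}\,(G^2-b^2+iG')(t)\,M(t)\,dt,\tag{A.1}$$
and $F_-$ satisfies the mirror equation. It follows that
$$|e^{\mp ipx}F_\pm|\le\min\big\{e^{C/|p|},\ Cx_0(x_0+|x|)\big\}.\tag{A.2}$$
The first bound is Gronwall's inequality. For the second we may take $|p|\le1$. Crossing a hump multiplies $|M|+|M'|$ by at most a constant, and outside the humps $|M'|$ does not increase as $x$ decreases.

For a single hump, the same equation gives
$$W=-2ip-\int UM,\qquad Z=\int e^{2ipx}UM.\tag{A.3}$$
So $W+2ip$ and $e^{2ip\ell}Z$ are bounded in the upper half-plane.

Write $\tilde W(p)=W(-p^*)^*$, and similarly for other functions. Evaluating the Wronskian $\mathcal W=F_-'F_+-F_-F_+'$ between the humps by means of (3.1), we find
$$-2ip\,\mathcal W=W\tilde W-Z\tilde Ze^{4ipx_0}.\tag{A.4}$$
When $\mathrm{Im}\,p>0$ and $\mathcal W\ne0$, the kernel of $(E-\mathcal H_x)^{-1}$ is $F_-(x_<)F_+(x_>)/\mathcal W$. Here $x_<$ and $x_>$ are the smaller and larger of its two arguments.

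### Proof of Lemma 3

The zero $ik$ of $W$ is simple, because $W'(ik)$ is a nonzero multiple of $\int\phi^2$. Also $Z(ik)\ne0$, since $f_+\not\equiv0$. By Lemma 2, $W$ has no zero on the imaginary axis above $ik$.

Let $K_1>0$ be the spectral gap of $K$. Choose $t_0<\min(K_1,k^2)/4$ so small that $W\tilde W$ has no other zero when $E$ lies in
$$\Sigma=\{E:\mathrm{dist}(E,[\Lambda^2,\infty))\le2t_0\}.$$

*(a)* By (A.4) and Rouché's theorem, $\mathcal W$ has exactly two zeros with $E\in\Sigma$. For $p=i\varkappa$, Eq. (A.4) vanishes when $|W|=|Z|e^{-2\varkappa x_0}$. This has the two real solutions
$$\varkappa=k\pm|Z(ik)/W'(ik)|\,e^{-2kx_0}[1+o(1)],$$
which give the eigenvalues.

Let $\phi_\pm$ be eigenfunctions for $E_\pm=E_0\pm\sigma\kappa$. As in Lemma 2, choose them so that $D\phi_\pm=i\sqrt{E_\pm}\,\phi_\pm^*$. This fixes each up to a real factor. The relation is preserved by $\mathcal S$, so each $\phi_\pm$ is even or odd under $\mathcal S$.

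On $x\ge0$, $\phi_\pm$ is a multiple of $f_+(x-x_0)$. In (3.1) the term containing $W$ now has modulus $|Z|e^{-\varkappa(x+x_0)}$. After normalization, $\phi_\pm$ is therefore within $o(1)$ of a multiple of $\phi(x-x_0)$ in $H^2(0,\infty)$. Comparing the two relations for $D$ shows that the multiple can be taken real. We scale it to be positive with $\int\phi_\pm^2=1$, so that it tends to $1/\sqrt2$.

Since $\int\phi_+\phi_-=0$, the two eigenfunctions have opposite parity. Let $\mathcal S_1=\pm\mathcal S$ fix $\phi_+$, and put $u_{1,2}=(\phi_+\pm\phi_-)/\sqrt2$. This proves (a). It also gives
$$|u_j(x)|\le Ce^{-\frac34k\,||x|-x_0|}.\tag{A.5}$$

*(b)* For $E\in\Sigma$ with $|E-\Lambda^2|\ge t_0$, Eq. (A.4) gives $|\mathcal W|\ge c|p|$. By (A.2), the Green's function is then at most $C|p|^{-1}e^{-c|p||x-x'|}$, and
$$\|(E-\mathcal H_x)^{-1}\|\le C/(1+|E|).\tag{A.6}$$
Let $\Pi_x$ be the spectral projection of $\mathcal H_x$ for $E_\pm$. By Cauchy's formula on $|E-\Lambda^2|=2t_0$, both $\Pi_x$ and $(\mu-\mathcal H_x)^{-1}(1-\Pi_x)$ have kernels bounded by $Ce^{-c|x-x'|}$. This proves (b) on the range of $\Pi_y$, with second derivatives controlled by the equation.

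On the complementary range we may replace $K$ by $K'=K+K_1\Pi_y\ge K_1$. Put $J=(\mu-\mathcal H_x+K'/\varepsilon)^{-1}$. The spectral theorem for $K'$ and (A.6) show that $\varepsilon^{-1}K'J$ is uniformly bounded. Hence so is $\partial_x^2J$.

For the weights we use the Combes–Thomas argument [19]. Conjugation by $\omega$ changes $K'$ by an operator of size $O(k_0)$ relative to $K'$. It changes $\partial_x^2$ by one of size $O(k_0)$ relative to $1-\partial_x^2$. For small $k_0$, a Neumann series preserves the bounds.

*(c)* We have $T_\varepsilon=\varepsilon^{-1}J(1-\Pi_y)$, which is uniformly bounded on $L^2$. It commutes with $\mathcal H_x-K$, whose graph norm is uniformly equivalent to the $H^2$ norm. Finally, $T_\varepsilon-T_0=-\varepsilon T_\varepsilon(\mu-\mathcal H_x)T_0$. ∎

### Proof of Theorem 3(d)

For one hump and real $p$, the quantity $|Df_+|^2-(b^2-p^2)|f_+|^2$ is independent of $x$. Comparing its values on the two sides of the hump gives
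$$(b+p)(|W|^2-4p^2)=(b-p)|Z|^2 .$$
For $|p|<b$, therefore,
$$|R(p)R(-p)|^2=\Big(1-\frac{4p^2}{|W(p)|^2}\Big)\Big(1-\frac{4p^2}{|W(-p)|^2}\Big)\le1-cp^2,\tag{A.7}$$
both factors being nonnegative.

Consider $\mathrm{Im}\,p\ge0$ with $|E-\Lambda^2|\ge t_0/4$. By (S), $|W\tilde W|\ge c(1+|p|)^2$ there. Equation (A.4) reads
$$-2ip\,\mathcal W=W\tilde W(1-Y),\qquad Y=R\tilde Re^{4ipx_0}.$$
Take small fixed constants $p_0,p_1$. For large $x_0$ we bound $1-Y$ in three ranges.

- Let $|p|\ge p_0$. By (S), (A.7) and the decay of $R\tilde Re^{4ip\ell}$ at infinity, $|Y|\le1-c$ in a thin strip along the real axis. Outside that strip, $Y$ is exponentially small.
- Let $p_1/x_0\le|p|\le p_0$. Then $|R\tilde R|\le1-c(\mathrm{Re}\,p)^2+C\,\mathrm{Im}\,p$. So $|1-Y|\ge c|p|^2\ge cp_1|p|/x_0$.
- Let $|p|\le p_1/x_0$. Since $R(0)=-1$, Taylor expansion gives $|1-Y|\ge x_0|p|$.

Thus $|\mathcal W|\ge c/x_0$. In particular the spectrum of $\mathcal H_x$ is real, and so is that of $\mathcal H$. Using (A.2), and the bound from Lemma 3 near $\Lambda^2$, we get for all nonreal $E$
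$$\big\|e^{-k_0\langle x\rangle}(E-\mathcal H_x)^{-1}(1-\Pi_x)e^{-k_0\langle x\rangle}\big\|\le Cx_0^5 .$$
By the spectral theorem for $K$, the same bound holds for $(E-\mathcal H)^{-1}(1-\Pi_x)$.

On the eigenspace of $\mathcal H_x$ for $E_\pm$, the operator $(E-\mathcal H)^{-1}$ acts as
$$(E-E_\pm)^{-1}\Pi_y+\varepsilon\big[K+\varepsilon(E-E_\pm)\big]^{-1}(1-\Pi_y).$$
The second term is uniformly bounded between the weights $e^{-k_0\langle y\rangle}$. This follows from the Green's function of $\partial_y^2+h_0$. By (S), its Wronskian vanishes in the closed upper half-plane only at the pole removed by $1-\Pi_y$. Altogether,
$$\|\omega^{-1}(E-\mathcal H)^{-1}\omega^{-1}\|\le Cx_0^5\qquad\text{for }E\notin\mathbb R,\ |E-\Lambda^2|\ge t_0/4.\tag{A.8}$$
By conjugation, the same holds for $\bar{\mathcal H}$.

Next, regard $\psi=\Pi\psi+\sigma\mathcal R(\mu)(|\psi|^2\psi)$ as a linear equation with the small coefficient $|\psi|^2$. Its Neumann series converges in the weighted space of Lemma 3(b). With (A.5), this gives
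$$\omega^2|\psi|^2\le C\kappa e^{2k_0x_0}\le Ce^{-kx_0}.$$

The complexification of $\mathcal L$ is $i\,\mathrm{diag}(\mathcal H-\mu,\ \mu-\bar{\mathcal H})$ plus a matrix potential bounded by $3|\psi|^2$. Let $\mathrm{Re}\,\lambda\ne0$ and $|\lambda|\ge t_0/2$. By (A.8), the Born series for $(\lambda-\mathcal L)^{-1}$ converges with ratio $O(x_0^5e^{-kx_0})$. Hence $\lambda$ is not in the spectrum. ∎

### Proof that (3.2) implies (S)

Let $n=\|U\|_{L^1}$. For $\mathrm{Im}\,p\ge-n$, the kernel in the one-hump version of (A.1) is at most $2\ell e^{4\ell n}\le2\ell e^{1/2}$ on the support of $U$. So $|M|\le\exp(e^{1/2}/4)<1.6$ there, and (A.3) gives $|W+2ip|\le1.6n$.

It follows that $W$ has no zero with $\mathrm{Im}\,p\ge0$ and $|p|\ge n$. By Rouché's theorem it has exactly one zero in $|p|<n$, which must be $ik$. For real $|p|\ge b\ge2n$,
$$|R(p)|\le\frac{1.6n}{2|p|-1.6n}\le\frac23 .$$
The same count of zeros, with $h_0$ in place of $U$, gives the transverse part of (S). ∎
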